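\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fp}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Wr}{Wr}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\begin{document}
\title{A short proof of the algebraicity criterion for\\ hypergeometric functions with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"urnsinn and Yurkevich showed that a non-polynomial hypergeometric function is algebraic exactly when its contraction has rational parameters and satisfies the interlacing criterion. We give a short proof, valid for all complex parameters, in which one degree count handles both irrational parameters and integral differences. It uses neither Eisenstein's theorem nor Christol's criterion, and it reproves the theorem of Beukers and Heckman along the way.
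\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\N=\{0,1,2,\dots\}$ and $(a)_n=a(a+1)\cdots(a+n-1)$. Two finite multisets $C,D$ of numbers in $\C\setminus(-\N)$ determine the \emph{hypergeometric function}
\begin{equation}\label{eq:def}
F(x)=\F(C,D;x)=\sum_{n\ge0}u_nx^n,\qquad u_n=\frac{\prod_{c\in C}(c)_n}{\prod_{d\in D}(d)_n}.
\end{equation}
Every non-polynomial series ${}_pF_q([a_1,\dots,a_p],[b_1,\dots,b_q];x)$ has this form, with $C=\{a_1,\dots,a_p\}$ and $D=\{b_1,\dots,b_q,1\}$. Our subject is the following classical question.
\begin{quote}
\emph{For which $C$ and $D$ is $F(x)$ an algebraic function?}
\end{quote}

Beukers and Heckman \cite{BH89} answered it when the hypergeometric differential equation is irreducible. In the reducible case the answer no longer depends only on the parameters modulo $\Z$. For instance,
\[
{}_2F_1([\tfrac12,\tfrac12],[\tfrac32];x)=\frac{\arcsin\sqrt x}{\sqrt x}
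\qquad\text{and}\qquad
{}_2F_1([\tfrac32,\tfrac32],[\tfrac12];x)=\frac{1+2x}{(1-x)^{5/2}}.
\]
The general answer is due to F\"urnsinn and Yurkevich \cite{FY24}. One cancels pairs $(c,d)$ with $c-d\in\N$, smallest differences first, and tests the remaining parameters $C^\cc,D^\cc$ for interlacing (Theorem~\ref{thm:main}).

We give a simpler proof of their theorem. The idea for the harder direction is to subtract from an algebraic $F$ the mean of its branches, and to study the space $W$ spanned by the branches of the difference. A divisibility argument gives $\dim W\ge|D^\cc|$. An orthogonality argument shows that the monodromies at $0$ and $\infty$ have interlacing eigenvalues on $W$. These eigenvalues are then the zeros and poles of
\[
\prod_{c\in C^\cc}(z-e^{2\pi ic})\Big/\prod_{d\in D^\cc}(z-e^{2\pi id}).
\]
There are so many of them that nothing can cancel in this quotient, and the criterion follows.

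Section~\ref{sec:history} reviews earlier work and says which ideas we borrow. The theorem is stated in Section~\ref{sec:result} and proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} illustrates the steps of the proof.

\section{Previous work}\label{sec:history}

Schwarz \cite{Schwarz73} listed the algebraic Gaussian hypergeometric functions. Landau \cite{Landau04} derived a necessary interlacing condition from Eisenstein's theorem on the denominators of algebraic series, and Errera \cite{Errera13} showed that it is also sufficient. For higher order, Christol \cite{Christol86} determined which series with rational parameters satisfy Eisenstein's condition, and deduced that interlacing is necessary in the irreducible case. That it is necessary and sufficient in this case was proved by Beukers and Heckman \cite[Thm.~4.8]{BH89}; see also Katz \cite[Ch.~5]{Katz90}.

For arbitrary parameters, the only proof we know is the one in \cite{FY24}, to which later accounts such as \cite{BSS25,CF26} refer. In the numbering of the arXiv version, it has four stages.
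\begin{enumerate}
\item Division of differential operators shows that each cancellation preserves both algebraicity and transcendence (Lemma~4.4, Corollary~4.5).
\item The minimal operator of a contracted function is determined, which excludes irrational parameters (Lemma~4.7, Proposition~4.8).
\item The theorems of Eisenstein, Christol and Beukers--Heckman settle the case without integral differences (Lemma~4.10).
\item The remaining integral differences are excluded by a second cancellation process and a case analysis based on Christol's criterion (Lemma~4.11, Proposition~4.12).
\end{enumerate}
Our proof needs only the trivial half of the first stage. It has no second cancellation process and no case analysis, and it assumes none of the three theorems of the third stage. The argument that makes this possible is Proposition~\ref{prop:nec}.

The three lemmas that precede that proposition have known sources, although we prove them in full. Lemma~\ref{lem:order} rests on the observation that the contraction is the normal form of $u_{n+1}/u_n$ introduced by Gosper \cite{Gosper78} and Petkov\v{s}ek \cite{Pet92}. Its proof is the divisibility argument behind Petkov\v{s}ek's algorithm Hyper. For contracted functions and homogeneous equations, a similar argument appears in \cite[Lemma~4.7]{FY24}, where it is adapted from \cite{BBH88}. Lemma~\ref{lem:mono} goes back to Pochhammer \cite{Poch88}. Lemma~\ref{lem:group} is the group-theoretic content of \cite[Thm.~4.8]{BH89}, with a hypothesis suited to our use. The first step of its proof is Levelt's \cite{Levelt61}, and the last is that of Beukers and Heckman. In the middle step we use Lagrange interpolation in place of their signature computation. Related treatments of that step use B\'ezoutians \cite{RV07} or, for one direction, rank one perturbations of unitary matrices \cite[Prop.~2.4]{Simon07}. The use of $\lambda=-1$ in Lemma~\ref{lem:circle} and the shift of the summation range in Proposition~\ref{prop:suf} follow \cite{FY24}.

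Beyond elementary algebra, we take only the following textbook facts for granted; see \cite[Ch.~4]{CL55} for the second.
\begin{itemize}
\item[(T1)] An algebraic power series has positive radius of convergence and finitely many branches, and its derivative is algebraic. A single-valued algebraic function is rational.
\item[(T2)] At a regular singular point of a linear differential equation, every formal power series solution converges. The eigenvalues of the local monodromy are the numbers $e^{2\pi i\rho}$, where $\rho$ runs through the local exponents with multiplicity.
\item[(T3)] A Fuchsian equation with finite monodromy group has only algebraic solutions. (The symmetric functions of the branches of a solution are single-valued and of moderate growth, hence rational.)
\end{itemize}

\section{The algebraicity criterion}\label{sec:result}

The first two definitions are those of \cite{FY24}. For real $t$, let $\fp t$ be the representative of $t$ modulo $\Z$ in $(0,1]$.

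\begin{defi}
As long as there is a pair $(c,d)\in C\times D$ with $c-d\in\N$, delete one for which $c-d$ is smallest. Call the remaining multisets $C^\cc$ and $D^\cc$. The \emph{contraction} of $F=\F(C,D;x)$ is $F^\cc=\F(C^\cc,D^\cc;x)$.
\end{defi}

\begin{defi}
Let $C$ and $D$ consist of rational numbers with least common denominator $N$. Then $\F(C,D;x)$ satisfies the \emph{interlacing criterion (IC)} if $C$ and $D$ have the same size $r$ and, for each integer $\lambda$ coprime to $N$, their elements can be numbered so that
\begin{equation}\label{eq:IC}
\fp{\lambda c_1}<\fp{\lambda d_1}<\fp{\lambda c_2}<\dots<\fp{\lambda c_r}<\fp{\lambda d_r}.
\end{equation}
For $r=0$ the function is $1/(1-x)$, and IC holds vacuously.
\end{defi}

\begin{thm}[F\"urnsinn--Yurkevich]\label{thm:main}
The function $F$ in \eqref{eq:def} is algebraic over $\C(x)$ if and only if $F^\cc$ has rational parameters and satisfies IC. If the coefficients of $F$ lie in a subfield $K\subseteq\C$, for example $K=\Q$, then the same condition characterizes algebraicity over $K(x)$.
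\end{thm}

We will use IC in its form on the unit circle. Put $\e(t)=e^{2\pi it}$. Two multisets $X,Y$ of $m\ge1$ complex numbers each \emph{alternate} if together they form $2m$ distinct points of the unit circle, which belong in turn to $X$ and to $Y$ as one goes around it. They \emph{alternate totally} if they consist of roots of unity and $\sigma X,\sigma Y$ alternate for every automorphism $\sigma$ of $\overline\Q$.

\begin{lem}\label{lem:circle}
Let $|C|=|D|\ge1$. Then $\F(C,D;x)$ has rational parameters and satisfies IC if and only if $\e(C)$ and $\e(D)$ alternate totally and $D$ contains an integer.
\end{lem}
\begin{proof}
The number $\e(t)$ is a root of unity exactly when $t\in\Q$. On $N$-th roots of unity, the automorphisms of $\overline\Q$ induce precisely the maps $\e(t)\mapsto\e(\lambda t)$ with $\lambda$ coprime to $N$. Condition \eqref{eq:IC} says that $\e(\lambda C)$ and $\e(\lambda D)$ alternate and that the largest term comes from $D$. The latter is automatic if $D$ contains an integer. Conversely, IC excludes integers from $C$. If $D$ contained none either, then passing from $\lambda=1$ to $\lambda=-1$ would reverse \eqref{eq:IC}, and the largest term would come from $C$.
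\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We assemble the proof first and then supply its parts. Throughout, $\theta=x\,\mathrm d/\mathrm dx$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary by Proposition~\ref{prop:nec}. If it holds, then $F^\cc$ is algebraic by Proposition~\ref{prop:suf}. So is $F$, because $F=P(\theta)F^\cc$ for a polynomial $P$ by Lemma~\ref{lem:order}(a). For the last assertion, note that an algebraic equation is a linear dependence among the series $x^jF^l$. Series with coefficients in $K$ are dependent over $\C$ exactly when they are dependent over $K$.
\end{proof}

Write $F^\cc=\sum_{n\ge0}v_nx^n$, so that $v_n\neq0$ and
\begin{equation}\label{eq:rec}
B(n)v_{n+1}=A(n)v_n,\qquad A(t)=\prod_{c\in C^\cc}(t+c),\quad B(t)=\prod_{d\in D^\cc}(t+d).
\end{equation}
The first lemma is the only place where the rule for choosing the deleted pairs matters.

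\begin{lem}\label{lem:order}
\textup{(a)} There is a polynomial $P$ with $F=P(\theta)F^\cc$.

\textup{(b)} If a non-zero differential operator $M$ over $\C(x)$ maps $F$ to a rational function, then its order is at least $|D^\cc|$.
\end{lem}
\begin{proof}
(a) For $k=c-d\in\N$ we have $(c)_n/(d)_n=(n+d)_k/(d)_k$. Hence $u_n=P(n)v_n$, where $P(t)$ is the product of the polynomials $(t+d)_{c-d}/(d)_{c-d}$ over all deleted pairs.

(b) First we check that
\begin{equation}\label{eq:coprime}
B(t)\text{ is coprime to }P(t+1)\text{ and to }A(t-l)\text{ for all }l\in\N.
\end{equation}
A root shared with $P(t+1)$ would give a deleted pair $(c,d)$ and an element $d'\in D^\cc$ among $d+1,\dots,c$. But then the pair $(c,d')$ was available and had a smaller difference. A root shared with $A(t-l)$ would give $c\in C^\cc$ and $d\in D^\cc$ with $c-d=l$, and no such pair is left.

Multiplying $M$ on the left by a rational function, we may assume that $MF$ is a Laurent polynomial and that $M=\sum_{j=0}^{s}x^jQ_j(\theta)$ with polynomials $Q_j$ and $Q_0\ne0$. For large $n$ the coefficient of $x^{n+1}$ in $MF$ vanishes, that is, $\sum_jQ_j(n+1-j)u_{n+1-j}=0$. Dividing by $v_n$ and using \eqref{eq:rec}, we obtain the identity of rational functions
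\[
Q_0(t+1)P(t+1)\frac{A(t)}{B(t)}
=-\sum_{j=1}^{s}Q_j(t+1-j)P(t+1-j)\prod_{l=1}^{j-1}\frac{B(t-l)}{A(t-l)}.
\]
By \eqref{eq:coprime}, the right side has no pole at a root of $B$, and $P(t+1)A(t)$ has no zero there. So $B(t)$ divides $Q_0(t+1)$, and the order of $M$ is at least $\deg Q_0\ge\deg B=|D^\cc|$.
\end{proof}

Next suppose that $|C|=|D|=r\ge1$. Then $F$ converges for $|x|<1$, and comparing coefficients shows that $LF$ is a constant, where
\[
L=\prod_{d\in D}(\theta+d-1)-x\prod_{c\in C}(\theta+c).
\]
The operator $L$ has no singularities outside $0,1,\infty$. Let $S$ be the $r$-dimensional space of solutions of $Ly=0$ near $x=1/2$. Let $h$ and $\tau$ be the automorphisms of $S$ given by clockwise continuation along the circles $|x|=1/2$ and $|x-1|=1/2$, and put $g=h\tau$. The monodromy group $G$ is generated by $g$ and $h$.

\begin{lem}\label{lem:mono}
The operator $L$ is Fuchsian. The multisets of eigenvalues of $g$ and $h$ are $\e(C)$ and $\e(D)$, and $\rank(g-h)\le1$.
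\end{lem}
\begin{proof}
The operator $(1-x)^{-1}L$ is monic in $\theta$, with coefficients holomorphic at $0$ and $\infty$. So these points are regular singular, with exponents $1-d$ and $c$ respectively. The loop of $h$ goes clockwise around $0$ and that of $g$ goes clockwise around both $0$ and $1$. Thus (T2) gives the eigenvalues.

With $\partial=\mathrm d/\mathrm dx$ we have $L=x^r(1-x)\partial^r+\sum_{j<r}\alpha_j(x)\partial^j$ for polynomials $\alpha_j$, so $1$ is regular singular too. For $y=\sum_{n\ge0} y_n(x-1)^n$, the coefficient of $(x-1)^n$ in $Ly$ is
\[
(n+1)_{r-1}\bigl(\alpha_{r-1}(1)-n\bigr)y_{n+r-1}+(\text{a linear form in }y_0,\dots,y_{n+r-2}).
\]
Fix an integer $n_0>|\alpha_{r-1}(1)|$. The vanishing of these coefficients for $n<n_0$ imposes $n_0$ linear conditions on $n_0+r-1$ unknowns, and each later condition determines one new unknown. By (T2) we get $r-1$ independent solutions holomorphic at $1$. They are fixed by $\tau$, so $g-h=h(\tau-1)$ has rank at most one.
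\end{proof}

The last lemma concerns arbitrary pairs of linear maps that differ by rank one.

\begin{lem}\label{lem:group}
Let $g,h$ be automorphisms of a complex vector space of dimension $m\ge1$, with multisets of eigenvalues $X,Y$. Assume that $\rank(g-h)\le1$ and that $\ker(g-h)$ contains no eigenvector of $g$. Then the group $\Gamma$ generated by $g$ and $h$ is finite if and only if $X$ and $Y$ alternate totally.
\end{lem}
\begin{proof}
\emph{Step 1: in a suitable basis, $g$ and $h$ are distinct companion matrices.} The $m-1$ linear conditions $(g-h)g^jw=0$, $0\le j\le m-2$, have a solution $w\ne0$. Then $g^jw=h^jw$ for $0\le j\le m-1$. These $m$ vectors form a basis. Otherwise $w,\dots,g^{m-2}w$ would span a non-zero $g$-stable subspace of $\ker(g-h)$, which would contain an eigenvector. The hypothesis also gives $g\neq h$.

\emph{Step 2: two distinct companion matrices $g,h$ preserve a common Hermitian inner product if and only if their eigenvalues $X,Y$ alternate.} A diagonalizable companion matrix has simple eigenvalues. So under either condition, each of $X$ and $Y$ consists of $m$ distinct points of the unit circle, and we assume this.

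View $g$ as multiplication by $z$ modulo $\prod_{\xi\in X}(z-\xi)$ on polynomials $\varphi$ of degree less than $m$. In the coordinates $(\varphi(\xi))_{\xi\in X}$ it is diagonal with distinct entries. Hence the $g$-invariant inner products are the forms $\sum_{\xi\in X}\mu_\xi\varphi(\xi)\overline{\psi(\xi)}$ with all $\mu_\xi>0$, and likewise for $h$. Testing on monomials, we see that a common one exists exactly when there are $\mu_\xi,\nu_\eta>0$ with
\begin{equation}\label{eq:moments}
\sum_{\xi\in X}\mu_\xi\,\xi^n-\sum_{\eta\in Y}\nu_\eta\,\eta^n=0\qquad\text{for }|n|<m.
\end{equation}
By Vandermonde, the vectors $(z^n)_{|n|<m}$ attached to at most $2m-1$ distinct points $z\neq0$ are independent. As $X\ne Y$, equation \eqref{eq:moments} forces $X$ and $Y$ to be disjoint, and so does alternation. We may therefore list $X\cup Y$ as $z_j=\e(t_j)$ with $0<t_1<\dots<t_{2m}\le1$. Up to a scalar, the $2m$ vectors satisfy exactly one linear relation. By Lagrange interpolation, $\sum_jz_j^k/\prod_{l\neq j}(z_j-z_l)=0$ for $0\le k\le2m-2$, so its coefficients are
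\[
\frac{z_j^{m-1}}{\prod_{l\ne j}(z_j-z_l)}=\frac{\kappa}{\prod_{l\ne j}\sin\pi(t_j-t_l)}.
\]
Here $\kappa\neq0$ does not depend on $j$, because $z_j-z_l=2i\,\e(\frac{t_j+t_l}2)\sin\pi(t_j-t_l)$. The product of sines has sign $(-1)^j$. So a multiple of this relation is positive on $X$ and negative on $Y$ exactly when $X$ and $Y$ alternate.

\emph{Step 3: finiteness.} Under either condition of the lemma, $X$ and $Y$ consist of roots of unity. By Step~1 we then have $\Gamma\subseteq\mathrm{GL}_m(\Z[\zeta])$ for a root of unity $\zeta$. Each of the finitely many conjugate groups $\sigma\Gamma$ is generated by the distinct companion matrices with eigenvalues $\sigma X$ and $\sigma Y$. If $\Gamma$ is finite, every $\sigma\Gamma$ preserves an inner product, by averaging. Conversely, if every $\sigma\Gamma$ preserves one, then the entries of the elements of $\Gamma$ are integers of $\Q(\zeta)$ with uniformly bounded conjugates. There are only finitely many of these, so $\Gamma$ is finite. Now apply Step~2 to each $\sigma\Gamma$.
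\end{proof}

We come to the main argument. It applies to $F$ itself, without first passing to $F^\cc$.

\begin{prop}\label{prop:nec}
If $F$ is algebraic, then $F^\cc$ has rational parameters and satisfies IC.
\end{prop}
\begin{proof}
Since $F$ is not a polynomial, its radius of convergence is positive and finite by (T1). As $u_{n+1}/u_n\sim n^{|C|-|D|}$, we get $|C|=|D|$ and hence $|C^\cc|=|D^\cc|$. We may assume that $|D^\cc|\ge1$.

Because $LF$ is constant, $F$ continues along every path in $\C\setminus\{0,1\}$. Let $F_1,\dots,F_k$ be its branches at $1/2$. Their mean $R$ is single-valued, hence rational. All $LF_j$ equal the same constant, so
\[
f=F-R
\]
lies in $S$. We have $hf=f$, and the $G$-orbit $\{F_j-R\}$ of $f$ is finite with sum zero. Let $W\subseteq S$ be the span of this orbit, and let $w_1,\dots,w_m$ be a basis of $W$.

\emph{The dimension of $W$.} The quotient of Wronskians
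\[
My=\Wr(w_1,\dots,w_m,y)/\Wr(w_1,\dots,w_m)
\]
defines an operator of order $m$ that vanishes on $W$ (with $M=1$ if $m=0$). Its coefficients are algebraic. They are single-valued since $W$ is $G$-stable, so they are rational. As $MF=MR$ is rational, Lemma~\ref{lem:order}(b) gives
\begin{equation}\label{eq:dim}
m\ge|D^\cc|\geq1.
\end{equation}

\emph{The eigenvalues on $W$.} The group $G$ permutes a finite spanning set of $W$. So it acts on $W$ through a finite group and preserves an inner product. Suppose that $w\in W$ satisfies $gw=hw=\beta w$. If $\beta\ne1$, then $f\perp w$ because $hf=f$. If $\beta=1$, then all members of the orbit of $f$ have the same inner product with $w$. Their sum is zero, so again $f\perp w$. Thus the $G$-stable subspace $w^\perp$ contains $f$. It is therefore all of $W$, and $w=0$. By Lemma~\ref{lem:group}, the multisets $X,Y$ of eigenvalues of $g|_W$ and $h|_W$ alternate totally. Moreover $1\in Y$, because $hf=f\ne0$.

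\emph{The degree count.} In particular $g\ne h$ on $W$. The image $(g-h)S$ has dimension at most one, so it lies in $W$. Hence $g$ and $h$ induce the same map on $S/W$, and by Lemma~\ref{lem:mono}
\begin{equation}\label{eq:count}
\frac{\prod_{\xi\in X}(z-\xi)}{\prod_{\eta\in Y}(z-\eta)}
=\frac{\det(z-g)}{\det(z-h)}
=\frac{\prod_{c\in C^\cc}(z-\e(c))}{\prod_{d\in D^\cc}(z-\e(d))}.
\end{equation}
The second equality uses $\e(c)=\e(d)$ for each deleted pair. The fraction on the left is in lowest terms, with numerator and denominator of degree $m$. By \eqref{eq:dim} this forces $X=\e(C^\cc)$ and $Y=\e(D^\cc)$. Lemma~\ref{lem:circle} finishes the proof.
\end{proof}

\begin{prop}\label{prop:suf}
If $F^\cc$ has rational parameters and satisfies IC, then $F^\cc$ is algebraic.
\end{prop}
\begin{proof}
If $D^\cc$ is empty, then $F^\cc=1/(1-x)$. Otherwise $\e(C^\cc)$ and $\e(D^\cc)$ alternate totally, by Lemma~\ref{lem:circle}. Apply Lemma~\ref{lem:mono} to the operator $L^\cc=B(\theta-1)-xA(\theta)$ attached to $C^\cc,D^\cc$. Its $g$ and $h$ have no common eigenvalue, so Lemma~\ref{lem:group} applies and the monodromy group is finite. By (T3), all solutions of $L^\cc y=0$ are algebraic.

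By Lemma~\ref{lem:circle} again, $D^\cc$ contains an integer $d$, necessarily positive, and $C^\cc$ contains none. So $A$ has no integer root, and \eqref{eq:rec} extends the sequence $(v_n)$ to all $n\in\Z$. Since $B(-d)=0$, we have $v_n=0$ for $n\le-d$. The Laurent series $\sum_{n>-d}v_nx^n$ solves $L^\cc y=0$ and differs from $F^\cc$ by a Laurent polynomial.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows how the degree count rules out integral differences that survive the contraction.

\begin{ex}
The function $\arcsin(\sqrt x)/\sqrt x$ has $C=\{\frac12,\frac12\}$ and $D=\{\frac32,1\}$, and it is its own contraction. If it were algebraic, \eqref{eq:dim} would give $m\ge2$. But the right side of \eqref{eq:count} reduces to $(z+1)/(z-1)$, which gives $m=1$.
\end{ex}

The next two concern Lemma~\ref{lem:order}. Both are adapted from \cite{FY24}.

\begin{ex}
For $C=\{\frac12,1+\sqrt2,1-\sqrt2\}$ and $D=\{\sqrt2,-\sqrt2,1\}$, the irrational parameters are absorbed by $P(t)=1-t^2/2$. Thus $F=(1-\theta^2/2)(1-x)^{-1/2}$. The branches are $\pm F$, so $R=0$ and $W$ is a line in the three-dimensional space $S$.
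\end{ex}

\begin{ex}
For $C=\{2,4\}$ and $D=\{1,3\}$ we have $u_n=(n+1)(n+3)/3$. So $F$ is rational, and indeed $D^\cc$ is empty. Deleting the pair $(4,1)$ first, against the rule, would give $B(t)=t+3$ and $P(t+1)=(t+2)(t+3)(t+4)/6$. Then both \eqref{eq:coprime} and the bound of Lemma~\ref{lem:order}(b) would fail.
\end{ex}

Finally, the proof of Lemma~\ref{lem:group} produces the invariant inner product explicitly.

\begin{ex}
The series that counts Gessel excursions is $\F(C,D;16x^2)$ with $C=\{\frac12,\frac56\}$ and $D=\{\frac53,2\}$; see \cite[\S5]{FY24}. Here $(t_1,\dots,t_4)=(\frac12,\frac23,\frac56,1)$, and the relation of Step~2 has coefficients proportional to $(1,-2,2,-1)$. Hence
\[
|\varphi(-1)|^2+2\,|\varphi(\e(\tfrac56))|^2=2\,|\varphi(\e(\tfrac23))|^2+|\varphi(1)|^2\qquad(\deg\varphi\le1).
\]
The left side is invariant under $g$ and the right side under $h$. The monodromy group is thus a bounded subgroup of the discrete group $\mathrm{GL}_2(\Z[\e(\frac16)])$, so it is finite.
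\end{ex}

\end{document}
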